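\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title{Asymptotic convergence of windowed Anderson acceleration:\\ exact convergence factors and a sharp memory threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Windowed Anderson acceleration, AA($m$), is a standard way of speeding up a fixed-point iteration $x_{k+1}=q(x_k)$. Its asymptotic convergence factor is observed to depend on the initial iterate, and existing theory mostly provides upper bounds for it. We analyze AA($m$), for every window size $m$, when $q(x)=Mx+b$ with $\|M\|<1$.
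First let $M$ be symmetric and invertible with $m+1$ distinct eigenvalues, the fewest for which the method need not terminate. We show that the residual iteration conserves a plane algebraic curve, and we compute from this curve the exact convergence factor of every initial iterate. The factor is a continuous function of the initial iterate and takes every value between zero and its maximum. This description persists for nonlinear $q$, and under the addition of a block of small norm.
Next let $M$ be arbitrary, with singular values $\sigma_1\ge\sigma_2\ge\cdots$, and put $\kappa=1/(1-\sigma_1)$. If $\sigma_2/\sigma_1$ stays below $m/(m+2)$, then AA($m$) gains a digit every $O(\log\kappa)$ steps, in any dimension and from any initialization. Restarted AA with the same memory can need order $\kappa$ steps. The logarithm cannot be removed, and the threshold $m/(m+2)$ is sharp for every $m$ when the initial window is arbitrary.
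\end{abstract}

\noindent\textbf{Keywords.} Anderson acceleration, fixed-point iteration, asymptotic convergence, Krylov methods, spectral curve, discrete integrable system

\section{Introduction}

Suppose that a fixed point $x_*$ of $q\colon\R^n\to\R^n$ is to be computed by the iteration $x_{k+1}=q(x_k)$. When this iteration is slow, a common remedy is Anderson acceleration (AA) \cite{Anderson}. Write $r_k=x_k-q(x_k)$ for the residual and $m_k=\min(m,k)$. The windowed method AA($m$) is
\begin{equation}\label{eq:AA}\tag{AA}
x_{k+1}=\sum_{j=k-m_k}^k\alpha_j^{(k)}q(x_j),\qquad \sum_{j=k-m_k}^k\alpha_j^{(k)}=1,
\end{equation}
where the weights minimize the Euclidean norm of the \emph{mixed residual}
\begin{equation}\label{eq:y}
y_k=\sum_{j=k-m_k}^k\alpha_j^{(k)}r_j .
\end{equation}
Taking $m_k=k\bmod(m+1)$ instead gives the restarted method rAA($m$).

For $q(x)=Mx+b$, AA with unlimited memory is essentially GMRES \cite{WN}. For finite $m$, Toth \& Kelley \cite{TK} proved that the convergence factor is at most $\|M\|$. Garner et al.\ \cite{GLZ} improved this bound for symmetric $M$. Lerman \& Zhang \cite{LZ} recently characterized the contractions for which every run has a factor below $\|M\|$, and gave explicit bounds. Quartz et al.\ \cite{QLD} obtained improved local bounds for AA(1), along with global results for nonlinear $q$. These rate bounds all come from a contraction over a block of consecutive steps that holds for every run.

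Two basic questions are not answered by such bounds. The first is what the convergence factor of a given run actually is. Experiments show that it depends on the initial iterate, already for AA(1) on $2\times2$ systems \cite{DH,DHK}. Krzysik et al.\ \cite{KDS}, extending \cite{Both}, computed this dependence for rAA(1) and symmetric $2\times2$ matrices, and left the windowed method for future work. Their analysis rests on periodicity of the residual directions, which is by now well understood for restarted methods \cite{Forsythe,BJM,He,CST}. No such periodicity is available for a sliding window. The second question is how much acceleration a fixed window can provide, and in particular whether windowing is more efficient than restarting. This too is raised in \cite{KDS}.

This paper addresses both questions for every $m$. For symmetric $M$ with $m+1$ distinct eigenvalues, we show that periodicity is replaced by a conservation law, and we use it to compute the convergence factor of every run. For general $M$ with one slow mode, we show that a fixed window reduces the number of steps per digit from order $\kappa=1/(1-\|M\|)$ to order $\log\kappa$, and we determine how large the window must be. A logarithmic cost per outlying eigenvalue is familiar for unlimited memory; see, e.g., \cite{BLT}. We know of no earlier result of this kind for AA($m$) with fixed $m$, and it is false for rAA($m$). The exact formula does not cover symmetric matrices with arbitrary spectrum, and that case remains open.

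Two general techniques are borrowed from other fields. Following the divisor of an eigenvector on a conserved curve is classical for integrable systems \cite{vMM,MV}; what is new here is that AA($m$) has such a curve. The iteration over nested intervals in Section~\ref{sec:slow} is a discrete form of the hole-filling argument \cite{Widman}.

Section~\ref{sec:prelim} derives the orthogonality relations on which the analysis rests. Sections~\ref{sec:symm} and~\ref{sec:slow} treat symmetric $M$ and $M$ with one slow mode, respectively. Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:ass} fixes assumptions and convergence notions, and Section~\ref{sec:res} reformulates the residual iteration.

\subsection{Assumptions and convergence notions}\label{sec:ass}

Except in Sections~\ref{sec:nonlin1} and~\ref{sec:nonlin2}, we take $q(x)=Mx+b$ with $0<\|M\|<1$ in the spectral norm. We write
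\[
A=I-M,\qquad \delta=1-\|M\|,\qquad \kappa=1/\delta .
\]
The window size $m\ge1$ is arbitrary. By default AA($m$) starts from a single iterate $x_0$, which we call the \emph{standard initialization}. In a \emph{general initialization}, $x_0,\dots,x_m$ are prescribed and \eqref{eq:AA} is used for $k\ge m$.

The root-convergence factor of a run is $\varrho=\limsup_{k\to\infty}\|r_k\|^{1/k}$. For the standard initialization we denote it by $\varrho(r_0)$ and put $\varrho^{\rm worst}=\sup_{r_0}\varrho(r_0)$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

\subsection{Residual propagation}\label{sec:res}

Since $q$ is affine, $r_{k+1}=My_k$. The vector $y_k$ is the point of least norm in the affine hull of the stored residuals, so $\la y_k,r_j\ra=\|y_k\|^2$ for each of them; see \cite{GLZ,LZ}. Therefore
\begin{equation}\label{eq:orth}\tag{AA-res}
\la y_k,My_j\ra=\|y_k\|^2,\qquad 1\le k-j\le m+1 .
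\end{equation}
We call a sequence \emph{admissible} if it satisfies \eqref{eq:orth}. Every admissible sequence has $\|y_{k+1}\|\le\|M\|\|y_k\|$. In a run of AA($m$) we have $\|y_{k+1}\|\le\|r_{k+1}\|\le\|y_k\|$, so $\varrho$ can be computed from the $y_k$. We use the notation
\[
\nu_k=\|y_k\|^2,\qquad a_k=\la y_k,Ay_k\ra,\qquad e_k=y_k-y_{k-1},
\]
and the bounds
\begin{equation}\label{eq:basic}
\delta\nu_k\le a_k\le2\nu_k,\qquad \delta\|y_{k-1}\|\le\|e_k\|\le2\|y_{k-1}\| .
\end{equation}

The first lemma is the known relation with GMRES \cite{WN}.

\begin{lemma}\label{lem:start}
For the standard initialization and $k\le m$, the vector $y_k$ is the point of least norm in $\mathcal A_k=\{\pi(M)r_0:\deg\pi\le k,\ \pi(1)=1\}$. If the Krylov space of $r_0$ has dimension at most $m$, then $y_m=0$. Otherwise $y_0,\dots,y_m$ are linearly independent and affinely span $\mathcal A_m$.
\end{lemma}

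\begin{proof}
Let $k<m$. Suppose that $y_0,\dots,y_k$ affinely span $\mathcal A_k$ and that $y_k\ne0$ is its point of least norm. Then $r_0,My_0,\dots,My_k$ affinely span $\mathcal A_{k+1}$, so $y_{k+1}$ is the point of least norm there. Since $\|y_{k+1}\|<\|y_k\|$, it lies outside $\mathcal A_k$, and the induction continues. If $y_k=0$, all later mixed residuals vanish. Finally, $A$ is invertible, so $0\in\mathcal A_m$ exactly when the Krylov space has dimension at most $m$.
\end{proof}

In dimension $m+1$, the relations \eqref{eq:orth} determine the iteration.

\begin{lemma}\label{lem:det}
Let $n=m+1$. If $y_0,\dots,y_n$ are nonzero and satisfy \eqref{eq:orth}, then
\begin{equation}\label{eq:det}
\big|\det[y_1,\dots,y_n]\,\det M\,\det[y_0,\dots,y_{n-1}]\big|=\nu_n\prod_{l=1}^{n-1}a_l>0 .
\end{equation}
If $M$ is invertible, a basis $y_0,\dots,y_{n-1}$ satisfying \eqref{eq:orth} extends uniquely to an admissible sequence of nonzero vectors. This sequence is generated by AA($m$) from the initial residuals $My_0,\dots,My_{n-1}$.
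\end{lemma}

\begin{proof}
Take the matrix $(\la y_k,My_j\ra)$ with rows $1\le k\le n$ and columns $0\le j\le n-1$, and subtract column $0$ from the others. For $j\ge1$, entry $(k,j)$ becomes $0$ if $j<k$ and $-a_k$ if $j=k$. Expanding along the last row gives \eqref{eq:det}.

If $My_0,\dots,My_{n-1}$ is a basis, its affine hull is a hyperplane that misses the origin. The only nonzero $y_n$ satisfying \eqref{eq:orth} is the point of least norm on this hyperplane. By \eqref{eq:det}, $y_1,\dots,y_n$ is again a basis, and the argument repeats.
\end{proof}

\section{Convergence of AA($m$) for symmetric $M$}\label{sec:symm}

In this section, unless stated otherwise, $M$ is symmetric and invertible, $n=m+1$, and $\{y_k\}_{k\ge0}$ is an admissible sequence of nonzero vectors. This covers every run that does not terminate. Section~\ref{sec:curve} presents the conservation law, and Section~\ref{sec:factor} derives the convergence factor from it. Sections~\ref{sec:dep} and~\ref{sec:nonlin1} consider the dependence on the initial iterate and nonlinear problems.

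\subsection{A conserved spectral curve}\label{sec:curve}

The first inner product that \eqref{eq:orth} leaves undetermined is recorded by
\[
\chi_j=\la y_{j+n+1},My_j\ra-\nu_{j+n+1}.
\]
Let $s\ne0$ and $z$ be complex parameters, and put $\lambda=\frac12(1+s)-z$. For $l<k\le l+n+1$ define
\begin{equation}\label{eq:H}
\begin{aligned}
h_{ll}&=\lambda\nu_l+za_l,\\
h_{lk}&=\lambda\nu_k+s\big(\la y_l,y_k\ra-\nu_k\big)-sz\chi_l\,[k=l+n+1],\\
h_{kl}&=\lambda\nu_k+\big(\la y_l,y_k\ra-\nu_k\big)-s^{-1}z\chi_l\,[k=l+n+1].
\end{aligned}
\end{equation}
Here $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. Let $H_j(s,z)$ be the matrix $(h_{lk})$ with indices $j\le l,k\le j+n+1$. At $s=1$ it is the Gram matrix of $y_j,\dots,y_{j+n+1}$ with respect to $I-zM$.

\begin{theorem}[Conservation law]\label{thm:curve}
Every $\chi_j$ is nonzero, and
\begin{equation}\label{eq:p}
p(s,z)=-\frac{s\,\det H_j(s,z)}{(s-1)^2\,\chi_j\,\nu_{j+n+1}\prod_{l=j+1}^{j+n}a_l}
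\end{equation}
is a polynomial of degree $n+2$ that does not depend on $j$. It satisfies
\begin{equation}\label{eq:pprop}
p(s,z)=s^{n+2}p(1/s,z/s),\qquad p(0,z)=z^{n+1}\big(z-\tfrac12\big),\qquad \partial_sp(0,0)=\frac{1}{2^{n+2}J},
\end{equation}
where
\begin{equation}\label{eq:J}
J=-\chi_j\,\frac{\prod_{l=j+1}^{j+n}a_l}{\prod_{l=j+1}^{j+n+1}\|e_l\|^2}.
\end{equation}
In particular, $J$ does not depend on $j$. Moreover, for all $k\ge0$,
\begin{equation}\label{eq:pin}
(\delta^2/2)^{n+1}|J|\le\frac{\|y_{k+n+2}\|}{\|y_k\|}\le(4/\delta)^{n+1}|J| .
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:curve}.
\end{proof}

We call $\{p=0\}$ the \emph{spectral curve} of the run. It is computed from the first $m+3$ mixed residuals by rational operations. The theorem explains why AA($m$) does not forget its initial iterate. By \eqref{eq:pin}, the reduction achieved in the first $m+3$ steps is repeated in every later group of $m+3$ steps, up to a factor bounded in terms of $m$ and $\|M\|$.

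\subsection{Convergence factor}\label{sec:factor}

By \eqref{eq:pprop}, the spectral curve has two points over $s=0$ and two over $s=\infty$:
\[
P_0\colon z=0,\qquad Q_0\colon z=\tfrac12,\qquad P_\infty\colon z/s=0,\qquad Q_\infty\colon z/s=\tfrac12 .
\]
All four are smooth points. A local coordinate at each is, respectively, $z$, $s$, $z/s$ and $1/s$.

We need one classical fact \cite[Chapter II]{FK}. Given two distinct points of a compact Riemann surface, there is a real function that is harmonic elsewhere and behaves like $\log|w|$ at the first and $-\log|w|$ at the second, up to harmonic terms. Here $w$ is a local coordinate vanishing at the point. This function is unique up to an additive constant.

\begin{theorem}[Exact convergence factor]\label{thm:exact}
The polynomial $p$ is irreducible. Let $\Gamma$ be the compact Riemann surface of $\{p=0\}$. Let $g$ be harmonic on $\Gamma\setminus\{Q_0,Q_\infty\}$, with $g+\log|s|$ bounded near $Q_0$ and $Q_\infty$. Then
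\begin{equation}\label{eq:exact}
\lim_{k\to\infty}\|y_k\|^{1/k}=\varrho[p]:=\exp\frac{g(P_\infty)-g(P_0)}{2}.
\end{equation}
More precisely, $\|y_k\|/\|y_j\|\asymp\varrho[p]^{\,k-j}$ for all $k\ge j\ge0$, with constants depending only on $p$ and $\|M\|$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

Thus $\log\varrho$ is the real part of an abelian integral of the third kind on the spectral curve. The proof also shows that each step of AA($m$) moves an associated divisor class by the same translation, $P_0-P_\infty$. This is what takes the place of the periodicity of restarted methods.

As a check on \eqref{eq:exact}, take $m=1$ and $M=\mu I$ with $0<\mu<1$, using a general initialization. By \eqref{eq:orth}, the vectors $y_k$ turn alternately through angles $\phi,\phi'$ with $\tan\phi\tan\phi'=1-\mu$. Hence $\varrho^2=\mu^2\cos\phi\cos\phi'$, and \eqref{eq:J} gives $J=\varrho^4$. The spectral curve can be written as
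\[
w^2=z^2-\frac sJ,\qquad w=\frac{4z^2-(1+s)z+2(\mu-2)\mu^{-2}s}{1-s}.
\]
Here $g=\frac14\log\big|(z+w)^3/\big(s(z-w)^3\big)\big|$. This gives $g(P_\infty)=-g(P_0)=\frac14\log J$, in agreement with \eqref{eq:exact}.

\subsection{Dependence on the initial iterate}\label{sec:dep}

It is convenient to view the iteration as a map on windows. For an invertible matrix $Y=[y_0,\dots,y_{n-1}]$ of unit Frobenius norm, let $y_n$ be the point of least norm in the affine hull of the columns of $MY$. Put
\[
\gamma(Y)=\|[y_1,\dots,y_n]\|_F,\qquad \Phi(Y)=[y_1,\dots,y_n]/\gamma(Y).
\]
Let $\Sigma$ be the set of those $Y$ whose columns satisfy \eqref{eq:orth}. By Lemma~\ref{lem:det}, $\Phi$ maps $\Sigma$ into itself, and $\gamma\le\|M\|$ there. Each iterate of $\Phi$ is smooth near $\Sigma$.

The map $\Phi^n$ sends a neighborhood of $\Sigma$ into $\Sigma$, because $n$ newly computed columns satisfy \eqref{eq:orth} among themselves. We regard $p$ and $J$ as functions on $\Sigma$, and extend them smoothly to this neighborhood by composing with $\Phi^n$.

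\begin{lemma}\label{lem:cont}
For $\beta>0$, the set $\Sigma_\beta=\{Y\in\Sigma:|J(Y)|\ge\beta\}$ is compact. For each nonempty level set $\Sigma(p)$ of $p$ in $\Sigma$ there is a constant $C_p$ with the following property. For every $L\ge1$, the inequality
\begin{equation}\label{eq:unif}
\Big|\sum_{i=0}^{L-1}\log\gamma(\Phi^iY)-L\log\varrho[p]\Big|\le C_p
\end{equation}
holds on a neighborhood of $\Sigma(p)$, which may depend on $L$. The function $p\mapsto\varrho[p]$ is continuous.
\end{lemma}

\begin{proof}
On $\Sigma_\beta$, the norms of $y_0,\dots,y_n$ are bounded below by \eqref{eq:pin}. Then \eqref{eq:det} bounds $|\det Y|$ below, so limit points of $\Sigma_\beta$ belong to $\Sigma_\beta$.

Theorem~\ref{thm:exact} gives \eqref{eq:unif} on $\Sigma(p)$. After increasing $C_p$ by one, it holds on a neighborhood. By compactness of the sets $\Sigma_\beta$, this neighborhood contains $\Sigma(\tilde p)$ for all $\tilde p$ near $p$. Since $\Sigma(\tilde p)$ is invariant, $|\log\varrho[\tilde p]-\log\varrho[p]|\le C_p/L$. As $L$ is arbitrary, continuity follows.
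\end{proof}

The next result is the counterpart, for windowed AA and every $m$, of the description of rAA(1) for $2\times2$ matrices in \cite{KDS}.

\begin{corollary}\label{cor:dep}
Let $M$ be a symmetric matrix of any order with exactly $m+1$ distinct eigenvalues, all in $(-1,1)\setminus\{0\}$. Consider AA($m$) with the standard initialization.
\begin{enumerate}
\item If $r_0$ is orthogonal to an eigenspace, then $r_{m+1}=0$. Otherwise $\|r_k\|\asymp\varrho(r_0)^k$, where $\varrho(r_0)>0$ is given by \eqref{eq:exact}.
\item The function $\varrho(r_0)$ is continuous for $r_0\ne0$, and its range is $[0,\varrho^{\rm worst}]$.
\end{enumerate}
\end{corollary}

In particular, values in any given open subinterval of $[0,\varrho^{\rm worst}]$ occur on a nonempty open set of initial iterates. No single convergence factor is attained almost everywhere.

\begin{proof}
The run stays in the span of the spectral projections of $r_0$. It is isometric to a run in $\R^{m+1}$ whose initial coordinates are the norms of these projections. Part 1 now follows from Lemmas~\ref{lem:start} and~\ref{lem:det} and Theorem~\ref{thm:exact}.

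Lemma~\ref{lem:cont} gives continuity where all the projections are nonzero. At such points \eqref{eq:pin} also gives
\[
\varrho(r_0)^{m+3}\le C\|y_{m+3}\|/\|r_0\|\le C\|y_m\|/\|r_0\|,
\]
with $C$ independent of $r_0$. By Lemma~\ref{lem:start}, the right-hand side tends to zero as $r_0$ approaches a nonzero vector orthogonal to an eigenspace. So $\varrho$ is continuous there too. The unit sphere is compact and connected, which gives the range.
\end{proof}

\subsection{A nonlinear extension}\label{sec:nonlin1}

The conservation law survives asymptotically when $q$ is nonlinear and its Jacobian has an additional block of small norm. Let $M$ have order $n=m+1$ and distinct eigenvalues in $(-1,1)\setminus\{0\}$. Let $N\ge n$, and split vectors in $\R^N$ as $r=(r',r'')$ with $r'\in\R^n$.

Consider first the linear problem with matrix $\diag(M,0)$. Let $\mathcal G$ be the set of $r_0$ for which any $n$ consecutive vectors among $r_0,\dots,r_{2n}$ are linearly independent. While this independence holds, the residuals are rational functions of $r_0$. Also, $\mathcal G$ contains every $(r_0',0)$ for which $r_0'$ has nonzero components along all eigenvectors of $M$. Hence $\mathcal G$ is open and has full measure. For $r_0\in\mathcal G$, the sequence $\{y_k\}_{k\ge n}$ lies in $\R^n$ and does not vanish. Theorem~\ref{thm:exact} gives its convergence factor $\varrho^0(r_0)$, which is continuous on $\mathcal G$.

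\begin{theorem}\label{thm:nonlin}
Let $K\subset\mathcal G$ be a compact set of unit vectors, and let $\eta>0$. There is an $\varepsilon>0$ for which the following holds. Let $q\colon\R^N\to\R^N$ have a Lipschitz derivative near a fixed point $x_*$, with $q'(x_*)=\diag(M,B)$ and $\|B\|\le\varepsilon$. Then AA($m$) converges to $x_*$ from every sufficiently close $x_0$ with $r_0/\|r_0\|\in K$, and
\[
\lim_{k\to\infty}\|r_k\|^{1/k}=\varrho[p_\infty]
\]
for a limiting spectral curve $p_\infty$. This factor is continuous in $x_0$ and differs from $\varrho^0(r_0)$ by less than $\eta$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:nonlin}.
\end{proof}

\section{Convergence of AA($m$) for $M$ with one slow mode}\label{sec:slow}

We now drop symmetry and allow any dimension $n\ge2$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $M$, so that $\kappa=1/(1-\sigma_1)$. We are interested in large $\kappa$, with $\sigma_2$ separated from $\sigma_1$. Section~\ref{sec:log} bounds the convergence factor. Sections~\ref{sec:thr} and~\ref{sec:sharp} show that the hypothesis and the conclusion are both sharp, and Section~\ref{sec:nonlin2} treats nonlinear $q$.

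\subsection{Convergence factor}\label{sec:log}

\begin{theorem}\label{thm:log}
Suppose that $\sigma_2\le\tau\sigma_1$ with $0\le\tau<m/(m+2)$. Put
\[
G=(m+1)\frac{1-\tau}{1+\tau}>1,\qquad
\eta=\min\Big\{\frac18,\frac{\sqrt G-1}{5}\Big\},\qquad
L=1+2m\Big\lceil\frac{2\log\kappa}{\log G}\Big\rceil .
\]
Then every admissible sequence satisfies
\begin{equation}\label{eq:log}
\|y_{k+L}\|\le e^{-(1-\tau)\eta}\|y_k\|\qquad\text{for all }k .
\end{equation}
Hence, for $\kappa\ge2$ and any initialization, AA($m$) has $\varrho\le1-c/\log\kappa$, where $c>0$ depends only on $m$ and $\tau$.
\end{theorem}

The hypothesis says that the number $m+1$ of stored residuals exceeds $(1+\tau)/(1-\tau)$. The required memory is therefore independent of $\kappa$ and of the dimension.

An example is discounted policy evaluation for an irreducible Markov chain, with the least squares problem posed in the inner product of the stationary distribution, as in \cite{LZ}. There $\sigma_1$ is the discount factor, and $\tau$ can be taken to be the second singular value of the transition matrix. If $\tau<1$, a fixed window makes the number of steps per digit logarithmic in the horizon $\kappa$.

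The proof compares two consequences of \eqref{eq:orth}. Near the slow mode, the total progress over $m+1$ steps is on average at most about $(1+\tau)/(1-\tau)$ times the progress over one step. When $G>1$ this rules out steady slow progress, and a run must leave a plateau exponentially fast.

\begin{proof}
We may assume $y_{k+L}\ne0$. Write $M=\sigma_1(uv^\top+B)$ with unit vectors $u,v$, where $Bv=0$, $B^\top u=0$ and $\|B\|\le\tau$. Let $\theta_j,\phi_j\in[0,\pi/2]$ be the angles between $y_j$ and the lines through $v$ and $u$, respectively. For $j<l$ put
\[
\Lambda_{jl}=\log\frac{\|y_j\|}{\|y_l\|},\qquad t_{jl}=\frac{\sin^2\theta_j+\sin^2\phi_l}{2},
\]
and let $a=-\log\sigma_1\ge1/\kappa$.

If $1\le l-j\le m+1$, dividing \eqref{eq:orth} by $\sigma_1\|y_j\|\|y_l\|$ gives
\[
\big|e^{a-\Lambda_{jl}}-\cos\theta_j\cos\phi_l\big|\le\tau\sin\theta_j\sin\phi_l\le\tau t_{jl}.
\]
With $t=t_{jl}$ we also have $\sqrt{1-2t}\le\cos\theta_j\cos\phi_l\le1-t$. Hence
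\begin{align}
\Lambda_{jl}&\ge a+(1-\tau)t,\label{eq:lo}\\
\Lambda_{jl}&\le a+(1+\tau)(1+5t)\,t\qquad\text{if }t\le\tfrac18.\label{eq:hi}
\end{align}
For \eqref{eq:hi} we used $\sqrt{1-2t}\ge1-t-t^2$ and $-\log(1-x)\le x/(1-x)$ with $x=(1+\tau)(1+t)t$.

Consider an interval $[i,i']\subset[k,k+L]$ with $i'-i\ge2m+1$ and $\Lambda_{ii'}\le(1-\tau)\eta$. Put $S=\sum_{l=i+1}^{i'}t_{l-1,l}$. Summing \eqref{eq:lo} over single steps gives
\begin{equation}\label{eq:S}
\Lambda_{ii'}\ge(i'-i)a+(1-\tau)S,
\end{equation}
so $S\le\eta$. By the definition of $t_{jl}$, we have $\sum_{j=i}^{i'-m-1}t_{j,j+m+1}\le S$. Thus \eqref{eq:hi} applies to each of these pairs, with $t\le\eta$. Every step in $[i+m,i'-m]$ is contained in $m+1$ of the intervals $[j,j+m+1]$. Therefore
\[
(m+1)\Lambda_{i+m,i'-m}\le\sum_{j=i}^{i'-m-1}\Lambda_{j,j+m+1}
\le(i'-i)a+(1+\tau)\sqrt G\,S\le\frac{1+\tau}{1-\tau}\sqrt G\,\Lambda_{ii'},
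\]
where the last step uses \eqref{eq:S}. That is, $\Lambda_{ii'}\ge\sqrt G\,\Lambda_{i+m,i'-m}$.

If \eqref{eq:log} failed, we could apply this inequality $(L-1)/(2m)$ times, starting from $[k,k+L]$ and ending with a single step. It would give $\Lambda_{k,k+L}\ge\kappa a\ge1>(1-\tau)\eta$, a contradiction.
\end{proof}

\subsection{Sharpness of the memory threshold}\label{sec:thr}

\begin{theorem}\label{thm:thr}
Fix $m\ge1$ and $\tau\in[m/(m+2),1]$. For every sufficiently large $\kappa$ there is a normal matrix $M$ of order $m+1$, with $\sigma_1=1-1/\kappa$ and $\sigma_2=\tau\sigma_1$, and a general initialization of AA($m$) for which
\[
1-\varrho\asymp\kappa^{-1/2}\quad\text{if }\tau=\frac m{m+2},\qquad\qquad
1-\varrho\asymp\kappa^{-1}\quad\text{if }\tau>\frac m{m+2}.
\]
\end{theorem}

The construction uses the moment sequence $\varrho^{|i|}$, which also appears in the obstruction to acceleration found in \cite{LZ}.

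\begin{proof}
For $\varrho\in(0,1)$ put $\varepsilon=(1-\varrho)/(1+\varrho)$ and $T=(\varrho^{|i-j|})_{i,j=0}^m$. This matrix is positive definite. Its inverse is $(1-\varrho^2)^{-1}$ times the tridiagonal matrix with diagonal $(1,1+\varrho^2,\dots,1+\varrho^2,1)$ and off-diagonal entries $-\varrho$. Hence $\mathbf 1^\top T^{-1}\mathbf 1=1+m\varepsilon$.

It follows that $T-\mathbf 1\mathbf 1^\top/(1+m\varepsilon)$ is positive semidefinite of rank $m$. It is thus the Gram matrix of vectors $v_0,\dots,v_m\in\R^m$. Since it is Toeplitz, there is an orthogonal $U$ with $Uv_i=v_{i+1}$ for $0\le i<m$. Define
\[
\sigma=\varrho\,\frac{1+m\varepsilon/\tau}{1+m\varepsilon},\qquad
M=\sigma\diag(1,\tau U),\qquad
y_k=\varrho^k\big((1+m\varepsilon)^{-1/2},\ \tau^{-1/2}U^kv_0\big).
\]
For $1\le k-j\le m+1$ we get $\la y_k,My_j\ra=\sigma\varrho^{k+j}\varrho^{k-j-1}=\|y_k\|^2$. Moreover,
\[
1-\sigma=\frac{(m+2-m/\tau)\,\varepsilon+m(1+1/\tau)\,\varepsilon^2}{(1+\varepsilon)(1+m\varepsilon)}>0 .
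\]
By Lemma~\ref{lem:det}, the sequence is generated by AA($m$), and its convergence factor is $\varrho$. Letting $\varepsilon\to0$ gives both claims.
\end{proof}

\subsection{Sharpness of the logarithm, and comparison with restarting}\label{sec:sharp}

GMRES pays for an outlying eigenvalue only once. One might hope that AA($m$) does the same, in which case its asymptotic factor would be bounded away from one. The exact formula \eqref{eq:exact} shows that this is not so.

\begin{theorem}\label{thm:sharp}
Fix distinct $\mu_2,\dots,\mu_{m+1}\in(-1,1)\setminus\{0\}$. Let $M$ be symmetric with $\|M\|=\mu_1=1-1/\kappa$, and let $\mu_1,\dots,\mu_{m+1}$ be among its eigenvalues. For the standard initialization and all sufficiently large $\kappa$,
\begin{equation}\label{eq:sharp}
\varrho^{\rm worst}_{{\rm AA}(m)}\ge1-\frac{C}{\log\kappa},\qquad\qquad
\varrho^{\rm worst}_{{\rm rAA}(m)}\ge1-\frac C\kappa,
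\end{equation}
where $C$ depends only on $\mu_2,\dots,\mu_{m+1}$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

If these matrices also satisfy the hypothesis of Theorem~\ref{thm:log} with a fixed $\tau$, then
\[
1-\varrho^{\rm worst}_{{\rm AA}(m)}\asymp\frac1{\log\kappa},\qquad\qquad
1-\varrho^{\rm worst}_{{\rm rAA}(m)}\asymp\frac1\kappa .
\]
On the same matrix and with the same memory, the worst-case number of steps per digit is exponentially smaller for windowing than for restarting.

\subsection{A nonlinear extension}\label{sec:nonlin2}

For smooth contractions, AA($m$) converges locally provided that its weights stay bounded \cite{TK}. Under this standard assumption the rate of Theorem~\ref{thm:log} carries over.

\begin{corollary}
Let $q$ be differentiable at a fixed point $x_*$, and let $M=q'(x_*)$ satisfy $0<\|M\|<1$ and the hypothesis of Theorem~\ref{thm:log}. Every run of AA($m$) that converges to $x_*$ with bounded weights has $\varrho\le e^{-(1-\tau)\eta/L}$.
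\end{corollary}

\begin{proof}
Let $W_k=\max_{k-m\le j\le k}\|r_j\|$, which we may assume is positive. Differentiability and the bound on the weights give $r_{k+1}=My_k+o(W_k)$. In particular, $W_k$ is eventually nonincreasing.

Fix an integer $i\ge1$. As $k\to\infty$, every subsequential limit of $(y_k,\dots,y_{k+iL+m})/W_k$ satisfies \eqref{eq:orth}, and its first vector has norm at most one. The proof of \eqref{eq:log} uses only the vectors with indices between $k$ and $k+L$, so it applies to these limits. Hence
\[
\limsup_{k\to\infty}W_{k+iL+m+1}/W_k\le e^{-i(1-\tau)\eta}.
\]
Take the root of order $iL+m+1$ and let $i\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:conc}

For symmetric problems with $m+1$ distinct nonzero eigenvalues, windowed AA($m$) conserves a spectral curve. The curve is fixed by the initial iterate and determines the convergence factor exactly, which accounts for a continuum of possible factors. For general contractions with one slow mode, a window above an explicit threshold reduces the number of steps per digit to order $\log\kappa$. This order is sharp, and restarting with fixed memory does not achieve it in the worst case.

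Several questions remain. We have not determined the factor of an individual run when a symmetric matrix has more than $m+1$ eigenvalues of comparable size. Theorem~\ref{thm:log} does not cover several slow modes. Finally, the examples of Theorem~\ref{thm:thr} use a general initialization and need not be symmetric, so less memory might suffice for the standard initialization or for positive definite $M$.

\appendix

\section{Proofs from Section~\ref{sec:symm}}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:par}
For $j\ge1$ put $f_j=y_{j+n+1}/\nu_{j+n+1}-y_{j+n}/\nu_{j+n}$. There is a real $c_j\ne0$ such that
\begin{equation}\label{eq:par}
f_j=c_je_j,\qquad \frac{\chi_j}{\nu_{j+n+1}}=-c_ja_j,\qquad \frac{a_{j+n}}{\nu_{j+n}}=-c_j\chi_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:orth} and the symmetry of $M$, both $f_j$ and $e_j$ are orthogonal to $My_{j+1},\dots,My_{j+n-1}$. These $n-1$ vectors are independent by Lemma~\ref{lem:det}. Both $f_j$ and $e_j$ are nonzero, because the norms $\|y_k\|$ decrease strictly. This gives the first identity. Its inner products with $My_j$ and $My_{j+n}$ give the other two.
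\end{proof}

Only the lower left entry of $H_j$ has a pole at $s=0$. Let $H_j^\circ$ be $H_j$ with the term $-z\chi_j/s$ removed from that entry.

\begin{lemma}\label{lem:minors}
The principal minor of $H_j^\circ$ on consecutive indices $i,\dots,i'$ equals
\[
\prod_{l=i}^{i'}\frac{a_l}2\quad\text{at }(s,z)=(0,\tfrac12),\qquad\qquad
\frac{\nu_{i'}}2\prod_{l=i+1}^{i'}\frac{\|e_l\|^2}2\quad\text{at }(s,z)=(0,0).
\]
\end{lemma}

\begin{proof}
At $(0,\frac12)$ the matrix is lower triangular with diagonal entries $a_l/2$. At $(0,0)$ its $(l,k)$ entry is $\nu_k/2$ for $l\le k$, and $\la y_l,y_k\ra-\nu_l/2$ for $l>k$. Subtract from each row except the last the row below it. The result is lower triangular, with diagonal entries $\|e_{l+1}\|^2/2$ for $l<i'$, followed by $\nu_{i'}/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}\label{app:curve}

By \eqref{eq:par}, every $\chi_j$ is nonzero. Denote the right-hand side of \eqref{eq:p} by $p_j$.

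\medskip\noindent\emph{Polynomiality and symmetry.}
The function $s\det H_j$ is a polynomial. The matrix $H_j(1,z)$ is a Gram matrix of $n+2$ vectors in $\R^n$, so its rank is at most $n$. Hence $\det H_j$ and its $s$-derivative vanish at $s=1$, and $p_j$ is a polynomial. From \eqref{eq:H},
\begin{equation}\label{eq:sym}
H_j(s,z)^\top=sH_j(1/s,z/s).
\end{equation}
Since $s/(s-1)^2$ is unchanged by $s\mapsto1/s$, this gives the first identity in \eqref{eq:pprop}. That identity forces $\deg p_j\le n+2$.

\medskip\noindent\emph{Values at $s=0$.}
At $s=0$, the polynomial $s\det H_j$ equals $(-1)^{n+1}(-z\chi_j)$ times the minor obtained by deleting the last row and the first column. The first row of this minor is $(\frac12-z)(\nu_{j+1},\dots,\nu_{j+n+1})$. Subtract it from the other rows. Row $l$ then has $za_l$ in column $l$ and zeros to the right. So the minor equals $(-1)^n(\frac12-z)\nu_{j+n+1}z^n\prod_{l=j+1}^{j+n}a_l$, and $p_j(0,z)=z^{n+1}(z-\frac12)$.

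At $z=0$ we have $H_j=H_j^\circ$. Lemma~\ref{lem:minors} therefore gives the third identity in \eqref{eq:pprop}.

\medskip\noindent\emph{Independence of $j$.}
Let $j\ge1$. The matrices $H_{j-1}$ and $H_j$ share the block with indices $j,\dots,j+n$. We transform the remaining column and row of each.
\begin{itemize}
\item In $H_{j-1}$, replace column $j-1$ by $sc_j(\text{col}_j-\text{col}_{j-1})$. Then replace row $j-1$ by $s^{-1}c_j(\text{row}_j-\text{row}_{j-1})$.
\item In $H_j$, replace column $j+n+1$ by $\text{col}_{j+n+1}/\nu_{j+n+1}-\text{col}_{j+n}/\nu_{j+n}$. Then do the same with the rows.
\end{itemize}
We claim that the results coincide once the first index of the former is moved to the end. For $j\le l\le j+n$, the entries of the two new columns in row $l$ are
\begin{gather*}
sc_j\la y_l,e_j\ra+szc_ja_j\,[l=j]+zc_j\chi_{j-1}\,[l=j+n],\\
s\la y_l,f_j\ra-sz\frac{\chi_j}{\nu_{j+n+1}}\,[l=j]-z\frac{a_{j+n}}{\nu_{j+n}}\,[l=j+n].
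\end{gather*}
They agree by \eqref{eq:par}. The corresponding entries of the new rows then agree by \eqref{eq:sym}.

It remains to compare the new diagonal entries. Put $Z=\frac12(1+s)I-zM$. The symmetric part of the $2\times2$ block of \eqref{eq:H} on the indices $l,l+1$ is the Gram matrix of $y_l,y_{l+1}$ with respect to $Z$. The new diagonal entries are therefore $c_j^2\,e_j^\top Ze_j$ and $f_j^\top Zf_j$, which agree. This proves the claim.

Taking determinants gives $c_j^2\det H_{j-1}=\nu_{j+n+1}^{-2}\det H_j$. So $p_j$ is a constant multiple of $p_{j-1}$. They agree at $s=0$, and hence $p_j=p_{j-1}$.

\medskip\noindent\emph{The estimate \eqref{eq:pin}.}
By \eqref{eq:par}, $\chi_j\chi_{j-1}=a_ja_{j+n}\nu_{j+n+1}/\nu_{j+n}$. Multiply the expressions \eqref{eq:J} for $j$ and $j-1$, and take the square root. This gives
\[
|J|=\frac{\|y_{j+n+1}\|}{\|y_{j+n}\|}\prod_{l=j}^{j+n}\frac{a_l}{\|e_l\|\|e_{l+1}\|}.
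\]
By \eqref{eq:basic}, the factor with index $l$ lies between $\delta/4$ and $2/\delta^2$ times $\|y_l\|/\|y_{l-1}\|$. Taking $j=k+1$ gives \eqref{eq:pin}. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\noindent\emph{The surface.}
The polynomial $p$ is monic in $z$, of degree equal to its total degree. Up to constants, the same holds for each of its factors. Since $\partial_sp(0,0)\ne0$, exactly one irreducible factor vanishes at $P_0$, and it is not repeated. Its restriction to $s=0$ is divisible by $z^{n+1}$. The same reasoning applies at $P_\infty$.

There are thus two possibilities. Either $p$ is irreducible, or the curve consists of a component of degree $n+1$ through $P_0,P_\infty$ and a line through $Q_0,Q_\infty$. In both cases let $\Gamma$ be the compact Riemann surface of the component through $Q_0$ and $Q_\infty$, and define $g$ on it as in the theorem. Let $E$ be the divisor $P_\infty-P_0$ in the first case and $0$ in the second. Write $\Gamma^*$ for the part of $\Gamma$ where $s\ne0,\infty$.

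We extend $g$ additively to divisors. Suppose that $\varphi$ is meromorphic on $\Gamma$, with no zero or pole at $Q_0$ or $Q_\infty$. Green's identity for $g$ and $\log|\varphi|$ gives
\begin{equation}\label{eq:green}
\log\left|\frac{\varphi(Q_\infty)}{\varphi(Q_0)}\right|=g(\operatorname{div}\varphi).
\end{equation}
We apply this to a ratio of components of the null vector of $H_j$.

\medskip\noindent\emph{The null vector and its divisor.}
Let $\Delta_j(s,z)$ be the leading principal minor of $H_j$ of order $n+1$, divided by $\nu_j\cdots\nu_{j+n}$. The scaled entries $h_{lk}/(\|y_l\|\|y_k\|)$ of this minor are affine in $(s,z)$, with coefficients bounded by an absolute constant. So $\Delta_j$ is a polynomial of degree at most $n+1$, with coefficients bounded in terms of $n$. By Lemma~\ref{lem:minors} and \eqref{eq:sym},
\[
\Delta_j(0,\tfrac12)\ge(\delta/2)^{n+1},\qquad \Delta_j(s,z)=s^{n+1}\Delta_j(1/s,z/s).
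\]
Thus the zeros of $\Delta_j$ on $\Gamma$ avoid neighborhoods of $Q_0$ and $Q_\infty$ that depend only on $p$ and $\delta$. By B\'ezout's theorem, at most $(n+1)(n+2)$ of them lie in $\Gamma^*$, counted with multiplicity.

On $\Gamma^*$ the matrix $H_j$ is singular, and its kernel is one-dimensional where $\Delta_j\ne0$. This kernel extends to a holomorphic family of lines. Let $\xi^{(j)}$ be a local holomorphic generator that does not vanish. Let $D_j$ be the divisor on $\Gamma^*$ of zeros of its last component.

The last column of the adjugate of $H_j$ is a holomorphic multiple of $\xi^{(j)}$, and its last entry is a constant multiple of $\Delta_j$. So $D_j$ is part of the zero divisor of $\Delta_j$. Therefore
\begin{equation}\label{eq:gD}
|g(D_j)|\le C\qquad\text{for all }j,
\end{equation}
with $C$ depending only on $p$ and $\delta$ once the additive constant in $g$ is fixed.

The row and column operations in Appendix~\ref{app:curve} are holomorphic and invertible on $\Gamma^*$, and they turn $H_{j-1}$ and $H_j$ into the same matrix. Let $t$ be the component, along the new column, of a nonvanishing generator of the kernel of this matrix. Undoing the column operations gives generators $\xi^{(j-1)}$ and $\xi^{(j)}$. The first component of the former is $-sc_jt$, and the last component of the latter is $t/\nu_{j+n+1}$. Hence, for every $j\ge0$, the first component of $\xi^{(j)}$ has zero divisor $D_{j+1}$ on $\Gamma^*$.

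\medskip\noindent\emph{The four special points.}
Define a meromorphic function on $\Gamma$ by
\[
\varphi_j=\frac{\xi^{(j)}_{\rm first}}{s\,\xi^{(j)}_{\rm last}} .
\]
Let $K_j$ and $K_j'$ be the leading and trailing principal submatrices of $H_j^\circ$ of order $n+1$. The equation $H_j\xi^{(j)}=0$ says that $H_j^\circ\xi^{(j)}$ is the last coordinate vector times $z\chi_j\xi^{(j)}_{\rm first}/s$. By Lemma~\ref{lem:minors}, $H_j^\circ$ is invertible near $P_0$ and $Q_0$. Cramer's rule there gives
\[
\varphi_j=\frac{\det H_j^\circ(s,z)}{z\chi_j\det K_j(s,z)} .
\]
Near $P_\infty$ and $Q_\infty$ put $(s',z')=(1/s,z/s)$. By \eqref{eq:sym}, $\xi^{(j)}$ is a left null vector of $H_j(s',z')$. The same argument gives
\[
\varphi_j=\frac{z'\chi_j\det K_j'(s',z')}{\det H_j^\circ(s',z')} .
\]
Now apply Lemma~\ref{lem:minors}. If $P_0,P_\infty\in\Gamma$, then $\varphi_j$ has a simple pole at $P_0$ and a simple zero at $P_\infty$. For $j\ge1$, using also \eqref{eq:par},
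\[
\varphi_j(Q_0)=\frac{a_{j+n+1}}{\chi_j}=-c_{j+1}\nu_{j+n+1},\qquad
\varphi_j(Q_\infty)=\frac{\chi_j}{a_j}=-c_j\nu_{j+n+1}.
\]
In particular, $\operatorname{div}\varphi_j=D_{j+1}-D_j+E$.

\medskip\noindent\emph{The convergence factor.}
Equation \eqref{eq:green} now reads
\begin{equation}\label{eq:tele}
\log|c_j/c_{j+1}|=g(D_{j+1})-g(D_j)+g(E).
\end{equation}
Expanding $\|f_j\|^2$ shows that
\[
|c_j|=\frac{\|f_j\|}{\|e_j\|}=\frac{\|e_{j+n+1}\|}{\|y_{j+n+1}\|\,\|y_{j+n}\|\,\|e_j\|}.
\]
So $|c_j|\asymp1/\nu_j$, by \eqref{eq:basic} and \eqref{eq:pin}. Summing \eqref{eq:tele} and using \eqref{eq:gD} gives
\[
\nu_k/\nu_j\asymp e^{(k-j)g(E)},\qquad k\ge j\ge1 .
\]
By \eqref{eq:pin}, this extends to $j=0$. All constants depend only on $p$ and $\delta$.

Since $\nu_k\to0$, the case $E=0$ is impossible. Hence $p$ is irreducible and $g(E)=g(P_\infty)-g(P_0)$. \qed

\subsection{Proof of Theorem~\ref{thm:nonlin}}\label{app:nonlin}

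Write $M^{-1}[r'_{k-m},\dots,r'_k]=W_kY_k$ with $W_k>0$ and $\|Y_k\|_F=1$. Put $\zeta_k=\max_{k-m\le j\le k}\|r_j''\|/W_k$.

For the linear problem with $B=0$ and $r_0\in K$, we have $\zeta_{2n}=0$, and $Y_{2n}$ ranges over a compact subset of $\Sigma$. Choose $\beta>0$ so that this subset lies in $\Sigma_{2\beta}$. Fix $\theta\in(\|M\|,1)$ and a small compact neighborhood $\mathcal U$ of $\Sigma_\beta$. We choose $\mathcal U$ so that $\Phi$, $\gamma$, $p$ and $J$ are smooth, and $\gamma<\theta$, on a neighborhood of $\bigcup_{i=0}^n\Phi^i(\mathcal U)$.

Suppose that $\varepsilon\le\frac12$, that the stored iterates are near $x_*$, that $Y_k\in\mathcal U$, and that $\zeta_k$ and $W_k$ are small. Then the next $n$ least squares problems are uniformly well conditioned, so their weights are bounded and depend smoothly on the normalized residuals. For these steps Taylor's theorem gives $x_{l+1}-x_*=O(W_k)$ and $r_{l+1}=q'(x_*)y_l+O(W_k^2)$. Hence, for $1\le i\le n$,
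\begin{equation}\label{eq:pert}
\|Y_{k+i}-\Phi^i(Y_k)\|_F+\Big|\frac{W_{k+i}}{W_{k+i-1}}-\gamma(Y_{k+i-1})\Big|\le C\zeta_k+C_qW_k .
\end{equation}
After $n$ steps the whole window has been replaced, so
\begin{equation}\label{eq:decay}
W_{k+n}\le\theta^nW_k,\qquad \zeta_{k+n}\le C\varepsilon\zeta_k+C_qW_k .
\end{equation}
Here $C$ depends only on $M$ and $\mathcal U$, while $C_q$ may also depend on $q$. Take $\varepsilon$ so small that $C\varepsilon\le\frac12$.

The first $2n$ steps are uniformly nondegenerate on $K$. By taking first $\varepsilon$ and then $\|x_0-x_*\|$ small, we can therefore make $\zeta_{2n}$ and $C_qW_{2n}$ as small as we wish. We can also make $Y_{2n}$ as close as we wish to its value for the linear problem with $B=0$.

Now argue by induction over $k=2n,3n,\dots$. While $Y_k\in\mathcal U$, the errors in \eqref{eq:pert} decay geometrically by \eqref{eq:decay}, and their sum is as small as we wish. The functions $p$ and $J$ take the same values at $Y_k$ and $\Phi^n(Y_k)$. Their total change is thus at most a constant times this sum. It follows that $\Phi^n(Y_k)\in\Sigma_\beta$, and hence that $Y_{k+n}\in\mathcal U$. This closes the induction, and $x_k\to x_*$.

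The same estimates show that $p(Y_k)$ converges to a polynomial $p_\infty$, uniformly in $x_0$, and that the distance from $Y_k$ to $\Sigma(p_\infty)$ tends to zero. By \eqref{eq:pert} and \eqref{eq:unif}, for every $L$,
\[
\limsup_{k\to\infty}\big|\log(W_{k+L}/W_k)-L\log\varrho[p_\infty]\big|\le C_{p_\infty}.
\]
Since $L$ is arbitrary and $\|r_k\|\asymp W_k$, we obtain $\|r_k\|^{1/k}\to\varrho[p_\infty]$.

Uniform convergence makes $p_\infty$ continuous in $x_0$. It is also as close as we wish to the polynomial of the linear problem with $B=0$. The remaining claims follow from the uniform continuity of $\varrho[\,\cdot\,]$ on the compact set $p(\Sigma_\beta)$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Restricting to an invariant subspace, we take $n=m+1$ and $M=\diag(\mu_1,\dots,\mu_n)$ with $\mu_1=1-\delta$. Constants below depend only on $\mu_2,\dots,\mu_n$. Let
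\[
\ell_i=\prod_{j\ne i}\frac{1-\mu_j}{\mu_i-\mu_j},\qquad\text{so that}\qquad \ell_1=1+O(\delta),\quad \ell_i=O(\delta)\ \ (i\ge2).
\]
Suppose that $r_0$ has no zero component, and put $w_i=\ell_i/(r_0)_i$. By Lagrange interpolation, the set $\mathcal A_m$ of Lemma~\ref{lem:start} is the hyperplane $\la w,y\ra=1$. Hence $y_m=w/\|w\|^2$.

\medskip\noindent\emph{The restarted method.}
One cycle maps $r_0$ to $Mw/\|w\|^2$; this underlies the known two-cycle in dimension $m+1$ \cite{Forsythe,BJM,KDS}. Choose $(r_0)_i^2=|\mu_i\ell_i|$. Then every cycle divides the modulus of each component by $\sum_i|\ell_i/\mu_i|=1+O(\delta)$. This proves the second bound in \eqref{eq:sharp}.

\medskip
For the windowed method we take $r_0=(1,\sqrt\delta,\dots,\sqrt\delta)$. We show that its spectral curve nearly splits off the line $z=\frac12(1+s)$, and then estimate \eqref{eq:exact}.

\medskip\noindent\emph{Step 1: the coefficients of $p$.}
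The sequence remains admissible if we prepend $y_{-1}=M^{-1}r_0$. So we may compute $p$ from $H_{-1}$. The residuals $r_1,\dots,r_n$ affinely span $M\mathcal A_m$, and therefore $y_n=M^{-1}w/\|M^{-1}w\|^2$. It follows that $\nu_{-1}$ and $\nu_n$ are $1+O(\delta)$. By monotonicity, so are all the $\nu_l$ in between.

Next, $a_l\asymp\delta$ for $-1\le l\le n$. The lower bound is \eqref{eq:basic}. For $l=n$, the upper bound follows from the formula for $y_n$. For $l<n$, it follows from
\[
a_l\le C\la y_l,(I-M^2)y_l\ra\le C(\nu_l-\nu_{l+1}).
\]
Interpolating $1/x$ at the $\mu_i$ gives
\[
\chi_{-1}=\nu_n\Big(\sum_i\frac{\ell_i}{\mu_i}-1\Big)=-\nu_n\prod_i\Big(1-\frac1{\mu_i}\Big),
\]
so $|\chi_{-1}|\asymp\delta$. For $-1\le l<k\le n$, the number $\la y_l,y_k\ra-\nu_k$ equals $\la y_l,Ay_k\ra$, plus $\chi_{-1}$ if $(l,k)=(-1,n)$. It is $O(\delta)$ by the Cauchy--Schwarz inequality for $A$.

Thus $H_{-1}=\lambda\mathbf 1\mathbf 1^\top+O(\delta)$ for $|s|=2$ and $|z|\le2$. Its determinant is $O(\delta^{n+1})$, and it is $O(\delta^{n+2})$ when $\lambda=0$. The constant in the denominator of \eqref{eq:p} has modulus $\asymp\delta^{n+1}$. By Cauchy's estimates, the coefficients of $p$ are $O(1)$, and those of $p(s,\frac12(1+s))$ are $O(\delta)$.

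\medskip\noindent\emph{Step 2: a sheet of $\Gamma$ close to the line.}
Let $\pi(s)=\partial_zp(s,\frac12(1+s))$. This polynomial has bounded coefficients. By \eqref{eq:pprop}, $\pi(0)=2^{-n-1}$ and $\pi(s)=s^{n+1}\pi(1/s)$. Hence its $n+1$ roots $s_i$ lie in an annulus $1/R\le|s|\le R$, with $R\ge1$ independent of $\delta$.

Let $\Omega$ be the Riemann sphere without the closed discs of radius $\varepsilon=\delta^{1/(3n+3)}$ about the $s_i$. For finite $s\in\Omega$ we have $|\pi(s)|\ge c\,\delta^{1/3}(1+|s|)^{n+1}$. On the circle $|t|=\delta^{1/2}(1+|s|)$, Step 1 gives
\[
p\big(s,\tfrac12(1+s)+t\big)=\pi(s)\,t+O\big(\delta(1+|s|)^{n+2}\big).
\]
For small $\delta$, Rouch\'e's theorem gives exactly one root $t$ inside this circle, and the root is simple. This defines a holomorphic map $\iota\colon\Omega\to\Gamma$ that is a right inverse of $s$, with $\iota(0)=Q_0$ and $\iota(\infty)=Q_\infty$. By the definition of $g$, the function
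\[
\psi(s)=g(\iota(s))+\log|s|
\]
is harmonic on all of $\Omega$.

Add $\log|s|$ to the sum of $g$ over the $n+2$ points of $\Gamma$ above $s$, counted with multiplicity. The result is a bounded harmonic function on $\mathbb C\setminus\{0\}$, so it is constant. Its limits at $0$ and $\infty$ are $\psi(0)+(n+1)g(P_0)$ and $\psi(\infty)+(n+1)g(P_\infty)$. By \eqref{eq:exact},
\begin{equation}\label{eq:psi}
2(n+1)\log\varrho(r_0)=\psi(0)-\psi(\infty).
\end{equation}

\medskip\noindent\emph{Step 3: the oscillation of $\psi$.}
Let $V$ be the union of the two discs $|s|\le1/(2R)$ and $|s|\ge2R$ on the sphere. For small $\delta$ it lies in $\Omega$. Put $\omega=\osc_V\psi=\osc_{\partial V}\psi$, where $\osc$ denotes the supremum minus the infimum.

The function $g$ is harmonic outside $\iota(V)$. By the maximum principle, its values there lie between its extreme values on $\iota(\partial V)$. Hence $\osc_\Omega\psi\le\omega+C$.

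Let $\tilde\psi$ be harmonic on the annulus $U=\{1/(4R)<|s|<4R\}$ and equal to $\psi$ on $\partial U\subset V$. Harnack's inequality gives $\osc_{\partial V}\tilde\psi\le\theta\omega$, where $\theta<1$ depends only on $R$. The difference $\psi-\tilde\psi$ vanishes on $\partial U$, and its modulus is at most $\omega+C$ on $U\cap\Omega$. The maximum principle on $U\cap\Omega$ therefore gives
\[
|\psi(s)-\tilde\psi(s)|\le(\omega+C)\sum_{i=1}^{n+1}\frac{\log(8R/|s-s_i|)}{\log(8R/\varepsilon)} .
\]
On $\partial V$ we have $|s-s_i|\ge1/(2R)$, and so
\[
\omega\le\theta\omega+\frac{C'(\omega+C)}{\log(1/\delta)} .
\]
For small $\delta$ this implies $\omega=O(1/\log\kappa)$. Since $0,\infty\in V$, equation \eqref{eq:psi} gives $|\log\varrho(r_0)|=O(1/\log\kappa)$. This is the first bound in \eqref{eq:sharp}. \qed

\end{document}
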